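\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathcal C}
\newcommand{\cp}{\mathscr P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cw}{{>}}
\newcommand{\ccw}{{<}}
\newcommand{\cro}{{\times}}
\newcommand{\emp}{{\circ}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\title[Change of Borel for $GL(X)$ in $Ver_p$]{A short proof of the change of Borel rule for General Linear groups in the Verlinde categories}
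\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Utiralova computed the lowest weights of simple modules and the standard filtrations of projective modules for $GL(L_m|L_n)$ in the Verlinde category $Ver_p$, and deduced how highest weights for any $GL(X)$ depend on the Borel subgroup. We give a shorter proof of these results.

The lowest weight formula is proved first. It is invariant under translation functors, so it is enough to check it for the trivial module. The description of the projective modules follows from it. The only computation needed is that of the quadratic Casimir element.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In characteristic $p$, the Verlinde category $Ver_p$ takes over much of the role that super vector spaces have in characteristic zero. By a theorem of Coulembier, Etingof and Ostrik \cite{CEO}, it receives a fiber functor from every Frobenius exact symmetric tensor category of moderate growth. The basic group schemes in $Ver_p$ are the groups $GL(X)$, and Venkatesh \cite{V23,V24} classified their simple modules by highest weights. Each ordering of the simple summands of $X$ gives a Borel subgroup, and the highest weight of a module depends on the ordering.

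This dependence was determined by Utiralova in \cite{U}. The essential case is that of two nonisomorphic summands, where the group is written $GL(L_m|L_n)$. A weight $\lambda$ is drawn as a diagram on a circle with $p$ vertices, some of which are joined by caps. The main result of \cite[\S9.7]{U} constructs the projective cover $P(\lambda)$ from a typical Kac module by translation functors, and shows that its Kac factors are obtained by flipping subsets of the caps. It is then deduced in \cite[\S9.8]{U} that the simple module with highest weight $\lambda$ has lowest weight $\hat\lambda-\beta$. Here $\hat\lambda$ is obtained by flipping all the caps, and $\beta=(n,\dots,n|-m,\dots,-m)$.

That proof has three substantial preliminary parts. The first is a highest weight structure with BGG reciprocity. The second is Kac's irreducibility criterion, which is derived for the supergroup $GL(m|n)$ from Serganova's algorithm in characteristic $p$ \cite{BK} and carried to $Ver_p$ through the Shapovalov form. The third is the fact that $P(\lambda)$ is the injective hull of its head, proved with a Frobenius extension of distribution algebras.

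We prove both results (Theorems \ref{thm_lowest} and \ref{thm_proj}) in the opposite order, and use none of these three parts. The idea is to let translation functors act on Kac modules for the two opposite Borel subgroups at once. This shows that an elementary move on the diagram of $\lambda$ does not affect whether the lowest weight formula holds for $\lambda$. All diagrams are connected by moves, and the formula holds for the trivial module, so it always holds. It then implies, by a comparison of degrees, that typical Kac modules are projective. The other projective covers are built from these by the same moves.

Several ingredients are taken from earlier work. The circular diagrams come from \cite{U} and adapt those of Brundan and Stroppel \cite{BS}. The adjunction argument in Lemma \ref{l_simples} and the induction on caps in Theorem \ref{thm_proj} follow Brundan \cite{B} and Gruson and Serganova \cite{GS}, as does \cite[\S9.7]{U}. Lemma \ref{l_pair} also appears there, with a longer proof. Comparing two labelings of simple modules through translation functors is a known principle: see Kujawa \cite{K} for odd reflections of $GL(m|n)$, and Losev \cite{L} and Jacon and Lecouvey \cite{JL} for wall-crossing bijections. From this point of view the cap rule is a form of the Nakayashiki--Yamada rule for the combinatorial $R$-matrix \cite{NY}. We use no crystal theory, and we prove every statement of \cite[\S\S8--9]{U} that we need.

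The paper is organized as follows:
\begin{itemize}
\item In Section \ref{s_prelim} we list the background results and define the two families of Kac modules.
\item Section \ref{s_diag} contains the combinatorics of diagrams, caps and moves.
\item In Section \ref{s_transl} we compute the Casimir element and apply translation functors to Kac modules and simple modules.
\item In Section \ref{s_main} we prove the two theorems and deduce the rule for an arbitrary $GL(X)$.
\end{itemize}

\section{Notations and preliminaries}\label{s_prelim}

\subsection{Notations and assumptions}
\begin{itemize}
\item The ground field is algebraically closed of characteristic $p$. The simple objects of $Ver_p$ are $L_1,\dots,L_{p-1}$, and $I=L_{p-1}$ is the odd line.

\item We fix $m,n\ge1$ with $m+n<p$; in particular $p$ is odd. Put
$$Y=L_m,\qquad Z=L_n\otimes I\simeq L_{p-n},\qquad X=Y\oplus Z,$$
so that $\dim Y=m$ and $\dim Z=-n$. Every sum of two nonisomorphic simple objects has this form.

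\item Put $G=GL(X)=GL(L_m|L_n)$ and $T=GL(Y)\times GL(Z)$. The two Borel subgroups $B^\pm$ have Lie algebras $Lie(T)\oplus\n^\pm$, where $\n^+=Y\otimes Z^*$ and $\n^-=Z\otimes Y^*$.

\item All modules have finite length, and the fundamental group of $Ver_p$ acts on them in the natural way. The category of such $G$-modules is denoted by $\cc$.
\end{itemize}

\subsection{Background}
We use the following foundational facts.
\begin{enumerate}
\item[(A)] (\cite{GM}, \cite[\S4]{V24}.) For $1\le d<p$, the category of $GL(L_d)$-modules is the semisimplification of the category of tilting $GL_d$-modules. The tautological module $V$ goes to $L_d$, and the action of $\gl_d$ goes to that of $\gl(L_d)$. The simple objects $V_\mu$ are indexed by the \textbf{admissible} $\mu\in\Z^d$, those with $\mu_1\ge\dots\ge\mu_d\ge\mu_1-(p-d)$. The product $V\otimes V_\mu$ (resp.\ $V^*\otimes V_\mu$) is the direct sum of the $V_{\mu'}$ over the admissible $\mu'$ obtained by raising (resp.\ lowering) one entry of $\mu$ by $1$.

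\item[(B)] (\cite[\S2]{V24}.) We have $L_i\otimes L_j=\bigoplus_{s=1}^{\min(i,j,p-i,p-j)}L_{|i-j|+2s-1}$. If $j\ge2$, then $S^dL_j=0$ for $d>p-j$.

\item[(C)] (\cite{V23}, \cite[\S5]{V24}.) Let an object $W$ be split into blocks, and let $H$ and $U^\pm$ be the block diagonal and block unitriangular subgroups of $GL(W)$. For the algebras of distributions, multiplication gives
$$\Dist(U^\mp)\otimes\Dist(H)\otimes\Dist(U^\pm)\simeq\Dist(GL(W)).$$
This is block Gauss decomposition near the identity. In the case of $G$ we have $\Dist(U^\pm)=S(\n^\pm)$, and a $\Dist(G)$-module with a compatible action of $T$ is a $G$-module.
\end{enumerate}

\subsection{Kac modules}
By (A), $T$-modules are semisimple. The simple ones are
$$(\mu|\nu)=V_\mu\boxtimes(V_\nu\otimes I^{\otimes|\nu|}),$$
where $\mu\in\Z^m$ and $\nu\in\Z^n$ are admissible and $|\nu|=\sum_j\nu_j$. We call them \textbf{weights}, and view them as vectors in the lattice with standard basis $\epsilon_1,\dots,\epsilon_m,\delta_1,\dots,\delta_n$. Adding $\beta=(n,\dots,n|-m,\dots,-m)$ is a bijection on weights.

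The scalars in $GL(Y)$ give every $T$-module a $\Z$-grading, with $\deg(\mu|\nu)=|\mu|$. The object $\n^\pm$ has degree $\pm1$, and $\deg\beta=mn$.

Write $\Ind^\pm=\Dist(G)\otimes_{\Dist(B^\pm)}-$. By (C), these functors are exact.

\begin{definition}
The \textbf{Kac module} and the \textbf{opposite Kac module} of a weight $\lambda$ are
$$K^+(\lambda)=\Ind^+\lambda\simeq S(\n^-)\otimes\lambda,\qquad K^-(\lambda)=\Ind^-(\lambda-\beta)\simeq S(\n^+)\otimes(\lambda-\beta).$$
We call $\lambda$, resp.\ $\lambda-\beta$, the \textbf{generating weight}.
\end{definition}

\begin{lemma}\label{l_width}
The modules $K^\pm(\lambda)$ lie in $\cc$ and are concentrated in degrees from $\deg\lambda-mn$ to $\deg\lambda$.
\end{lemma}
\begin{proof}
Let $q=\min(m,n)$. By (B), $\n^\pm\simeq\bigoplus_{s=1}^qL_{p-m-n+2s-1}$, and all these indices are at least $2$. So $S(\n^\pm)$ vanishes above the power $\sum_{s=1}^q(m+n-2s+1)=q(m+n-q)=mn$.
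\end{proof}

A map from $K^\pm(\lambda)$ to $M$ is the same as a $T$-map from the generating weight to $M$ whose image is killed by $\n^\pm$. The generating weight is a whole graded piece of $K^\pm(\lambda)$, so the submodules missing it have a proper sum. Hence $K^\pm(\lambda)$ has a unique simple quotient $L^\pm(\lambda)$, and this occurs exactly once as a composition factor.

The top graded piece of any module is killed by $\n^+$, and the bottom piece by $\n^-$. Therefore each of the families $L^+(\lambda)$ and $L^-(\lambda)$ lists every simple module exactly once. The module $L^+(\lambda)$ has highest weight $\lambda$, while $L^-(\lambda)$ has lowest weight $\lambda-\beta$.

\section{Weight diagrams}\label{s_diag}

\subsection{Diagrams and caps}
For a weight $\lambda=(\mu|\nu)$ put
$$a_i=\mu_i-i+1,\qquad b_j=j-m-\nu_j.$$
Admissibility means that $a_1>\dots>a_m>a_1-p$ and $b_1<\dots<b_n<b_1+p$.

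\begin{definition}
Arrange the elements of $\F_p$ clockwise on a circle. The \textbf{diagram} of $\lambda$ has an arrow $\cw$ at each residue $a_i$ and an arrow $\ccw$ at each residue $b_j$. A vertex with both arrows is marked $\cro$, and one with neither is marked $\emp$. An arrow that is not part of a cross is \textbf{lone}. The \textbf{label} of $\lambda$ is $(|\mu|,|\nu|)$. The weight is \textbf{typical} if it has no crosses.
\end{definition}

The $a_i$ are $m$ consecutive elements of the set $\{a_i\}+p\Z$, and sliding this window by one place changes $|\mu|$ by $p$. The same holds for the $b_j$. So a weight is determined by its diagram and label, and the labels possible for a given diagram form a coset of $p\Z^2$.

Whenever we move symbols, the label changes with them. A clockwise step of $\cw$ adds $(1,0)$, a clockwise step of $\ccw$ adds $(0,-1)$, and a cross counts as both arrows. This is equivalent to the labeling by monomials in $t_1,t_2$ in \cite{U}, where a cross passing from $p-1$ to $0$ contributes $t_1^{-1}t_2$.

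\begin{definition}
Ignore the lone arrows, and read clockwise each $\cro$ as an opening bracket and each $\emp$ as a closing bracket. A matched pair is a \textbf{cap}. The symbols $\emp$ outnumber the crosses by $p-m-n>0$, so every cross starts a cap.

To \textbf{flip} a cap is to move its cross clockwise to the other end. Let $\cp(\lambda)$ be the set of weights obtained by flipping a subset of the caps of $\lambda$, and let $\hat\lambda$ be the weight obtained by flipping all of them.
\end{definition}

\begin{ex}\label{ex_zero}
We have $\hat0=\beta$. Indeed, read from the vertex $1-m$, the diagram of $0$ consists of $\min(m,n)$ crosses, then $|m-n|$ lone arrows, then symbols $\emp$. The caps are nested, and flipping all of them shifts the block of crosses by $\max(m,n)$ steps. The result has $\cw$ at $n-m+1,\dots,n$, has $\ccw$ at $1,\dots,n$, and has label $(mn,-mn)$. This is the weight $\beta$.
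\end{ex}

\subsection{Moves}
For $k\in\F_p$ define an operator $f_k$ on the free abelian group on weights. It sends $\lambda$ to the sum of the weights obtained by moving a $\cw$ from $k$ to $k+1$ or a $\ccw$ from $k+1$ to $k$, provided no two equal arrows collide. Thus the terms of all the $f_k\lambda$ together are the admissible $\lambda+\epsilon_i$ and $\lambda+\delta_j$.

Showing only the vertices $k,k+1$, and writing $x$ for either $\cro$ or $\emp$, the nonzero values of $f_k$ are
\begin{equation}\label{table}
\cw x\mapsto x\cw,\qquad x\ccw\mapsto\ccw x,\qquad \cro\emp\mapsto\ccw\cw,\qquad\emp\cro\mapsto\ccw\cw,\qquad\cw\ccw\mapsto\cro\emp+\emp\cro.
\end{equation}
Let $e_k$ be the transpose of $f_k$. Its table is \eqref{table} with $\cw$ and $\ccw$ interchanged. For $\theta\in\{e_k,f_k\}$, we denote the other operator by $\theta^*$.

If $\xi$ has $\cro\emp$ at $k,k+1$, we write $\tilde\xi$ for the result of flipping this cap. Then $\tilde\xi=\xi+\epsilon_i-\delta_j$ for some $i,j$, so $\deg\tilde\xi=\deg\xi+1$.

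\begin{definition}
A \textbf{move} $\lambda\to\lambda'$ is one of the following changes at two adjacent vertices $k,k+1$:
\begin{enumerate}
\item[(S)] swapping a lone arrow with a $\cro$ or a $\emp$;
\item[(R)] removing a cap $\cro\emp$, by turning it into $\ccw\cw$ or $\cw\ccw$.
\end{enumerate}
The \textbf{operator of the move} is the $\theta\in\{e_k,f_k\}$ with $\theta\lambda=\lambda'$. We have $\theta^*\lambda'=\lambda$ in case (S), and $\theta^*\lambda'=\lambda+\tilde\lambda$ in case (R).
\end{definition}

\begin{lemma}\label{l_caps}
Let $\lambda\to\lambda'$ be a move with operator $\theta$. Then $\theta$ sends each element of $\cp(\lambda)$ to a single weight, and
$$\theta\hat\lambda=\widehat{\lambda'},\qquad\theta^*\sum_{\alpha\in\cp(\lambda')}\alpha=\sum_{\alpha\in\cp(\lambda)}\alpha.$$
\end{lemma}
\begin{proof}
A swap leaves the cyclic word of brackets unchanged, so the caps of $\lambda$ and $\lambda'$ correspond. By \eqref{table}, $\theta$ performs the swap and $\theta^*$ undoes it, whether the bracket involved is $\cro$ or $\emp$. Hence both commute with flipping any set of caps. The labels agree too, since every symbol has the same total displacement in either order.

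In case (R), the caps of $\lambda'$ are the remaining caps of $\lambda$, and none of them has an end at $k$ or $k+1$. So $\cp(\lambda)$ splits into pairs $\xi,\tilde\xi$, one for each $\alpha\in\cp(\lambda')$. We have $\theta\xi=\theta\tilde\xi=\alpha$ and $\theta^*\alpha=\xi+\tilde\xi$. The weight $\hat\lambda$ is the $\tilde\xi$ belonging to $\alpha=\widehat{\lambda'}$.
\end{proof}

\begin{lemma}\label{l_conn}
Every weight can be taken to a typical one by moves. Any two weights are connected by moves and their inverses.
\end{lemma}
\begin{proof}
If there is a cross, choose a cap with only lone arrows under it. Swap its cross past these arrows and remove the cap. Repeating this proves the first claim.

In a typical diagram any two neighbors can be exchanged: by (S), by the chain $\cw\ccw\leftarrow\cro\emp\to\ccw\cw$, or trivially if they are equal. So any two symbols can be transposed along either arc between them, with all other symbols returning to their places. This connects all typical diagrams if we disregard labels. Now transpose an arrow with a $\emp$ along one arc, and then along the other. The diagram is restored and the arrow has gone once around the circle, in the direction of our choice. So the label can be changed by $(\pm p,0)$ and by $(0,\pm p)$.
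\end{proof}

\section{Translation functors}\label{s_transl}

\subsection{Casimir element}
The trace form identifies $\gl(X)$ with its dual, and so gives an invariant morphism $\mathbf 1\to\gl(X)\otimes\gl(X)$. Acting by both factors defines the \textbf{Casimir element} $C$, a natural endomorphism of $G$-modules. The form pairs $\n^+$ with $\n^-$, so
$$C=C_Y+C_Z+\Omega^++\Omega^-.$$
Here $C_Y$ and $C_Z$ are the Casimir elements of $\gl(Y)$ and $\gl(Z)$, and $\Omega^\pm$ is the composition
$$M\to\n^\mp\otimes\n^\pm\otimes M\to\n^\mp\otimes M\to M$$
of the coevaluation and two action maps. For a weight $\eta=(\mu|\nu)$ put
$$c(\eta)=\sum_i\mu_i(\mu_i+m-n+1-2i)-\sum_j\nu_j(\nu_j+m+n+1-2j)\in\F_p.$$

\begin{lemma}\label{l_casimir}
On the $T$-isotypic component of weight $\eta$ in any $G$-module,
$$C=c(\eta)+2\Omega^+=c(\eta+\beta)+2\Omega^-.$$
In particular, $C$ acts on both $K^+(\lambda)$ and $K^-(\lambda)$ by $c(\lambda)$.
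\end{lemma}
\begin{proof}
By (A) and the classical formula, $C_Y$ acts by $\sum_i\mu_i(\mu_i+m+1-2i)$. The trace form of $Z$ is minus that of $L_n$, so $C_Z$ acts by $-\sum_j\nu_j(\nu_j+n+1-2j)$.

The difference $\Omega^--\Omega^+$ is the action of the bracket of the coevaluation $\mathbf 1\to\n^+\otimes\n^-$. This bracket is $\dim Z\cdot 1_Y-\dim Y\cdot1_Z$, where $1_Y$ and $1_Z$ are the identity matrices of the blocks. In matrix notation, this is the identity $\sum_{y,z}[E_{yz},E_{zy}]=\sum_{y,z}(E_{yy}-E_{zz})$. Hence $\Omega^--\Omega^+=-n|\mu|-m|\nu|$. Eliminating $\Omega^-$ or $\Omega^+$ gives the two formulas.

Finally, $\Omega^\pm$ kills the generating weight of $K^\pm(\lambda)$.
\end{proof}

The formula for $c$ gives
$$c(\lambda+\epsilon_i)-c(\lambda)=2a_i+m-n,\qquad c(\lambda+\delta_j)-c(\lambda)=2(b_j-1)+m-n.$$
As $p$ is odd, a weight $\eta$ of the form $\lambda+\epsilon_i$ or $\lambda+\delta_j$ is a term of $f_k\lambda$ exactly when
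\begin{equation}\label{shift}
c(\eta)=c(\lambda)+2k+m-n.
\end{equation}

\begin{lemma}\label{l_pair}
Suppose $\xi$ has $\cro\emp$ at $k,k+1$. Then $L^+(\xi)$ is a composition factor of $K^+(\tilde\xi)$, and $L^-(\tilde\xi)$ is a composition factor of $K^-(\xi)$.
\end{lemma}
\begin{proof}
Since $f_k\xi=f_k\tilde\xi\neq0$, we have $c(\xi)=c(\tilde\xi)$ by \eqref{shift}. By (A), $\xi$ occurs in the graded piece $\n^-\otimes\tilde\xi$ of $K^+(\tilde\xi)$. Lemma \ref{l_casimir} shows that $\Omega^+$ vanishes on this copy of $\xi$. But there $\Omega^+$ is the composition
$$\xi\to\n^-\otimes\tilde\xi\hookrightarrow K^+(\tilde\xi),$$
whose first arrow is adjoint to the action $\n^+\otimes\xi\to\tilde\xi$. So $\n^+$ kills $\xi$, and we get a nonzero map $K^+(\xi)\to K^+(\tilde\xi)$.

For the second claim, apply the same argument to $\Omega^-$ and the weight $\tilde\xi-\beta$ in the graded piece $\n^+\otimes(\xi-\beta)$ of $K^-(\xi)$.
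\end{proof}

\subsection{The action on Kac modules}
The generalized eigenspaces of $C$ give a decomposition $\cc=\bigoplus_{c\in\F_p}\cc_c$, with projections $\pr_c$.

\begin{definition}
The \textbf{translation functors} $F_k$ and $E_k$ are defined on $M\in\cc_c$ by
$$F_kM=\pr_{c+(2k+m-n)}(X\otimes M),\qquad E_kM=\pr_{c-(2k+m-n)}(X^*\otimes M).$$
\end{definition}

They are exact and biadjoint, so they preserve projectives. Since $C$ acts on $X$ by $m-n$, they are the functors of \cite[\S9.5]{U}. We write $\Theta$ and $\Theta^*$ for the functors corresponding to the operators $\theta$ and $\theta^*$.

\begin{lemma}\label{l_kac}
The module $\Theta K^\pm(\lambda)$ has a filtration whose factors are the $K^\pm(\eta)$, with $\eta$ running over the terms of $\theta\lambda$. If $\theta\lambda=\xi+\tilde\xi$, then $K^+(\xi)$ is a quotient of $\Theta K^+(\lambda)$, and $K^-(\tilde\xi)$ is a quotient of $\Theta K^-(\lambda)$.
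\end{lemma}
\begin{proof}
Let $W$ be $X$ or $X^*$. By Frobenius reciprocity, $W\otimes\Ind^\pm N\simeq\Ind^\pm(W\otimes N)$. If $N$ is a weight, then $W\otimes N$ has two graded pieces, whose weights are given by (A). The lower piece is a quotient over $B^+$, and the higher piece is a quotient over $B^-$. Apply the exact functor $\Ind^\pm$ and project, using Lemma \ref{l_casimir} and \eqref{shift}.
\end{proof}

\subsection{The action on simple modules}

\begin{lemma}\label{l_simples}
\begin{enumerate}
\item If $\theta\eta$ is a single weight $\eta'$, then $\Theta L^\pm(\eta)$ is $L^\pm(\eta')$ or zero.
\item Let $\lambda\to\lambda'$ be a move with operator $\theta$, and let $L$ be a simple module. Then
\begin{align*}
\Theta L\simeq L^+(\lambda')&\iff L\simeq L^+(\lambda),\\
\Theta L\simeq L^-(\widehat{\lambda'})&\iff L\simeq L^-(\hat\lambda).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
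For either sign and any weights $\zeta,\eta$ we have
\begin{equation}\label{adj}
\Hom_G(K^\pm(\zeta),\Theta L^\pm(\eta))=\Hom_G(\Theta^*K^\pm(\zeta),L^\pm(\eta)).
\end{equation}
By Lemma \ref{l_kac}, this space is zero unless $\eta$ is a term of $\theta^*\zeta$, or equivalently $\zeta$ is a term of $\theta\eta$.

(1) The module $\Theta L^\pm(\eta)$ is a quotient of $\Theta K^\pm(\eta)=K^\pm(\eta')$. By \eqref{adj}, any simple submodule of it is $L^\pm(\eta')$. Such a submodule contains the generating weight, so it is the whole module.

(2) By Lemma \ref{l_kac}, $K^+(\lambda)$ is a quotient of $\Theta^*K^+(\lambda')$. So $\Theta L^+(\lambda)\ne0$ by \eqref{adj}, and (1) gives $\Theta L^+(\lambda)\simeq L^+(\lambda')$.

Conversely, suppose $\Theta L^+(\eta)\simeq L^+(\lambda')$. Then $\eta$ is a term of $\theta^*\lambda'$. If $\eta\neq\lambda$, the move has type (R) and $\eta=\tilde\lambda$. By Lemma \ref{l_pair}, both $L^+(\tilde\lambda)$ and $L^+(\lambda)$ occur in $K^+(\tilde\lambda)$. Hence $L^+(\lambda')$ occurs twice in $\Theta K^+(\tilde\lambda)=K^+(\lambda')$, which is impossible.

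For the second equivalence, Lemma \ref{l_caps} gives $\theta\hat\lambda=\widehat{\lambda'}$. In case (S) we have $\theta^*\widehat{\lambda'}=\hat\lambda$. In case (R) we have $\theta^*\widehat{\lambda'}=\xi+\tilde\xi$ with $\tilde\xi=\hat\lambda$. In both cases $K^-(\hat\lambda)$ is a quotient of $\Theta^*K^-(\widehat{\lambda'})$. The argument above now applies, with $\eta=\xi$ excluded by the second half of Lemma \ref{l_pair}.
\end{proof}

\section{The main results}\label{s_main}

\subsection{Lowest weights}

\begin{theorem}[{\cite[\S9.8]{U}}]\label{thm_lowest}
For every weight $\lambda$ we have $L^+(\lambda)\simeq L^-(\hat\lambda)$. That is, the simple module with highest weight $\lambda$ has lowest weight $\hat\lambda-\beta$.
\end{theorem}
\begin{proof}
For a move $\lambda\to\lambda'$, Lemma \ref{l_simples}(2) gives
$$L^+(\lambda)\simeq L^-(\hat\lambda)\iff\Theta L^+(\lambda)\simeq L^-(\widehat{\lambda'})\iff L^+(\lambda')\simeq L^-(\widehat{\lambda'}).$$
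By Lemma \ref{l_conn}, it is therefore enough to treat one weight. For $\lambda=0$ we have $\hat\lambda=\beta$ by Example \ref{ex_zero}, and $L^+(0)$ and $L^-(\beta)$ are both the trivial module.
\end{proof}

\begin{ex}
Let $p=5$, $m=1$, $n=3$ and $\lambda=(4|0,0,-2)$. The diagram at the vertices $0,\dots,4$ is $\ccw\,\ccw\,\emp\,\emp\,\cro$, and its only cap runs clockwise from $4$ to $2$. The flip gives $\ccw\,\ccw\,\cro\,\emp\,\emp$ with label $(7,-5)$, so $\hat\lambda=(7|-1,-1,-3)$. Thus $\hat\lambda-\beta=\lambda$, and $L^+(\lambda)$ consists of a single weight.
\end{ex}

\subsection{Indecomposable projective modules}

\begin{lemma}\label{l_typical}
If $\lambda$ is typical, then $K^+(\lambda)$ is projective.
\end{lemma}
\begin{proof}
Let $d=\deg\lambda$. As modules have finite length, it is enough to split every extension
$$0\to L^+(\eta)\to M\to K^+(\lambda)\to0.$$
If $\deg\eta\le d$, then $M$ vanishes above degree $d$. A $T$-equivariant lift of the generating weight $\lambda$ is then killed by $\n^+$, and gives a splitting.

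Suppose $\deg\eta>d$. By Lemma \ref{l_width}, $M$ vanishes below degree $d-mn$. Since $\hat\lambda=\lambda$, Theorem \ref{thm_lowest} shows that the quotient $L^+(\lambda)$ of $M$ contains the weight $\lambda-\beta$, of degree $d-mn$. Lift this weight to $M$. The lift is killed by $\n^-$, so it generates a quotient $N$ of $K^-(\lambda)$.

By Lemma \ref{l_width}, $N$ vanishes above degree $d$. So it does not contain the simple module $L^+(\eta)$, and meets it trivially. On the other hand, $N$ maps onto $L^+(\lambda)$, hence onto $K^+(\lambda)$. Therefore $M=L^+(\eta)\oplus N$.
\end{proof}

\begin{theorem}[{\cite[\S9.7]{U}}]\label{thm_proj}
Every simple module $L^+(\lambda)$ has a projective cover $P(\lambda)$ in $\cc$, and the following hold.
\begin{enumerate}
\item There are weights $\lambda_0,\dots,\lambda_l=\lambda$ and translation functors $\Theta_1,\dots,\Theta_l$ such that $\lambda_0$ is typical, $P(\lambda_0)=K^+(\lambda_0)$, and $P(\lambda_i)\simeq\Theta_iP(\lambda_{i-1})$.
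\item The module $P(\lambda)$ has a filtration by Kac modules, in which $K^+(\alpha)$ occurs once if $\alpha\in\cp(\lambda)$ and does not occur otherwise.
\item The multiplicity $[K^+(\alpha):L^+(\lambda)]$ is $1$ if $\alpha\in\cp(\lambda)$, and $0$ otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on the number of moves needed to make $\lambda$ typical (Lemma \ref{l_conn}).

If $\lambda$ is typical, then $\cp(\lambda)=\{\lambda\}$, and (1) and (2) follow from Lemma \ref{l_typical}. By Theorem \ref{thm_lowest}, $L^+(\lambda)$ is nonzero in degrees $\deg\lambda$ and $\deg\lambda-mn$. If it occurs in $K^+(\alpha)$, Lemma \ref{l_width} forces $\deg\alpha=\deg\lambda$, and so $\alpha=\lambda$. This gives (3).

Now let $\lambda\to\lambda'$ be a move with operator $\theta$, and assume the theorem for $\lambda'$. The module $Q=\Theta^*P(\lambda')$ is projective. By Lemmas \ref{l_kac} and \ref{l_caps}, it has a filtration as in (2). So $\Hom_G(Q,L^+(\eta))=0$ unless $\eta\in\cp(\lambda)$.

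For $\eta\in\cp(\lambda)$, the module $\Theta L^+(\eta)$ is simple or zero, by Lemmas \ref{l_caps} and \ref{l_simples}(1). Hence, by Lemma \ref{l_simples}(2),
$$\dim\Hom_G(Q,L^+(\eta))=[\Theta L^+(\eta):L^+(\lambda')]=\begin{cases}1,&\eta=\lambda,\\0,&\eta\ne\lambda.\end{cases}$$
Thus $Q$ is the projective cover of $L^+(\lambda)$, which proves (1) and (2).

Finally,
$$[K^+(\alpha):L^+(\lambda)]=\dim\Hom_G(Q,K^+(\alpha))=[\Theta K^+(\alpha):L^+(\lambda')].$$
By induction, this is the number of terms of $\theta\alpha$ lying in $\cp(\lambda')$. That number is the coefficient of $\alpha$ in $\theta^*\sum_{\gamma\in\cp(\lambda')}\gamma$, so (3) follows from Lemma \ref{l_caps}.
\end{proof}

The multiplicities in (2) do not depend on the filtration, because Kac modules have distinct highest weights and hence linearly independent characters.

\subsection{Different Borels}
Let $W=W_1\oplus\dots\oplus W_s$ be any object of $Ver_p$, with its simple summands in any order, and let $B\subset GL(W)$ be the upper triangular subgroup. A weight is now a tuple $(\lambda^{(1)},\dots,\lambda^{(s)})$ of simple $GL(W_i)$-modules. Any two orderings are related by adjacent transpositions, so the following corollary describes every change of Borel subgroup.

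\begin{corollary}[{\cite[\S8, \S9.8]{U}}]
Let $B'$ be the Borel subgroup obtained by exchanging $W_a$ and $W_{a+1}$ in the ordering. Let $L$ be a simple $GL(W)$-module with $B$-highest weight $\lambda$. Its $B'$-highest weight differs from $\lambda$ only in the pair $\eta=(\lambda^{(a)},\lambda^{(a+1)})$, which changes as follows.
\begin{enumerate}
\item If $W_a\simeq W_{a+1}$, the two entries are interchanged.
\item If $(W_a,W_{a+1})\simeq(L_m,L_{p-n})$ with $m<p-n$, then $\eta$ is replaced by $\hat\eta-\beta$.
\item If the summands in (2) come in the opposite order, the inverse bijection is applied.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), a permutation matrix conjugates $B$ into $B'$. Case (3) is case (2) with $B$ and $B'$ interchanged.

In case (2), split $W$ into the blocks $W_a\oplus W_{a+1}$ and $W_i$ for $i\ne a,a+1$, and take $H$ and $U^\pm$ as in (C). Grade $L$ by a cocharacter that acts on the successive blocks by strictly decreasing powers. The top piece $L^{top}$ is an $H$-module fixed by $U^+$. By (C), an $H$-submodule $N\subset L^{top}$ generates the submodule $\Dist(U^-)N$ of $L$, whose part in $L^{top}$ is $N$. So $L^{top}$ is simple over $H$, and is an external product of simple modules for the blocks.

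We have $B=(B\cap H)U^+$ and $B'=(B'\cap H)U^+$. Hence the two highest weights of $L$ are those of $L^{top}$ for $B\cap H$ and $B'\cap H$. These subgroups differ only in the factor $GL(W_a\oplus W_{a+1})$, where they are $B^+$ and $B^-$. Theorem \ref{thm_lowest} completes the proof.
\end{proof}

\end{document}
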